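\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\lessapprox}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bv}{\mathbf v}\newcommand{\be}{\boldsymbol\eta}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Higher order Schr\"odinger equation]{Global bounds down to the scaling exponent for a higher order Schr\"odinger equation}
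\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the higher order Schr\"odinger equation of Hasegawa and Kodama on the line, with the coefficients for which Carvajal proved global well-posedness in $H^s$, $s>1/4$. We prove global a priori bounds in $H^s$ for every $-1/2<s<0$, and we construct global solutions in these spaces as limits of smooth ones. The data may be large, the equation may be focusing, and complete integrability is not assumed. In general the bounds fail for $s\le-1/2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with rough solutions of the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\p_tu+ia\,\p_x^2u+b\,\p_x^3u+ic\,|u|^2u+d\,|u|^2\p_xu+e\,u^2\p_x\bar u=0,\quad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
the model of Hasegawa and Kodama \cite{KH} for short optical pulses. As in the main theorem of \cite{Ca}, the coefficients are real, $be\ne0$ and $c=(d-e)a/3b$.

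With $q=a/3b$, the substitution $u(x,t)=e^{-iqx+2ibq^3t}\tilde u(x-3bq^2t,bt)$ is an isomorphism of each $H^s$. It leads, after dropping the tilde, to
\begin{equation}\label{eq}
u_t+u_{xxx}=\cN(u):=-\alpha(|u|^2u)_x-i\beta\im(\bar uu_x)\,u,
\qquad \alpha=\tfrac{d+e}{3b},\quad\beta=\tfrac{2(d-2e)}{3b}.
\end{equation}
This equation is invariant under $u\mapsto Nu(Nx,N^3t)$, so its scaling exponent is $s=-1/2$. Put $f\cdot g=\operatorname{Re}f\bar g$ and $Q(u)=-u_{xx}-\alpha|u|^2u$. Mass and energy satisfy the local conservation laws
\begin{equation}\label{laws}
\begin{aligned}
\p_t|u|^2&=-\p_x\big(2u\cdot u_{xx}-|u_x|^2+\tfrac32\alpha|u|^4\big),\\
\p_t\big(|u_x|^2-\tfrac12\alpha|u|^4\big)&=\p_x\big(2u_x\cdot u_t+|Q(u)|^2+\beta(\im\bar uu_x)^2\big).
\end{aligned}
\end{equation}

Laurey \cite{La} proved that \eqref{ivp} is globally well-posed in $H^s$ for $s\ge1$. In particular, data in $H^\infty$ give solutions in $C(\R;H^\infty)$, which we call \emph{smooth}. Staffilani \cite{St} proved local well-posedness for $s\ge1/4$. Carvajal \cite{Ca} made this global for $s>1/4$ by the I-method of \cite{CKSTT}. At negative regularity the following is known for related equations.

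$\bullet$ For the real modified KdV equation, Christ, Holmer and Tataru \cite{CHT} obtained a priori bounds and weak solutions for $s>-1/8$, using a modified energy.

$\bullet$ For the integrable equation $e=0$ and for the cubic Schr\"odinger equation, Koch and Tataru \cite{KT} and Killip, Vi\c san and Zhang \cite{KVZ} found conserved quantities that control $H^s$ down to $s>-1/2$. Harrop-Griffiths, Killip and Vi\c san \cite{HKV} then proved well-posedness in that range. These works rest on the Lax pair. Among the equations with $e\neq0$, only the Sasa--Satsuma case $d=3e$ is known to have one.

$\bullet$ Without integrability, Ifrim, Martinez and Tataru \cite{IMT} recently reached $s>-1/2$ for a class of \emph{defocusing} cubic Schr\"odinger equations, building on \cite{IT1}. They prove global dispersive bounds, which solitons rule out in the focusing case. In that case Ifrim and Tataru \cite{IT2} control $L^2$ data of size $\epsilon$ for times of order $\epsilon^{-8}$.

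We reach the scaling exponent for the whole family \eqref{eq}, with no sign condition.

\begin{theorem}\label{T1}
Let $-1/2<s<0$ and $\vartheta>0$. There is a constant $C$, depending only on $s$, $\vartheta$ and the coefficients, such that every smooth solution of \eqref{ivp} satisfies
\begin{equation}\label{main}
\|u(t)\|_{H^s}\le C(1+|t|)^{\vartheta}\,(1+\|u_0\|_{H^s})^{\frac{2|s|}{1-2|s|}+\vartheta}\,\|u_0\|_{H^s},\qquad t\in\R.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $-1/2<s<0$, and let $u^n$ be smooth solutions of \eqref{ivp} with $u^n(0)\to u_0$ in $H^s$. Then a subsequence converges in $C([-T,T];H^s_{\rm loc})$, for every $T$, to a function $u\in C(\R;H^s)$ that satisfies $u(0)=u_0$ and \eqref{main}. If $d=2e$, so that the nonlinearity is $ic|u|^2u+e(|u|^2u)_x$, the convergence also holds in $L^3_{\rm loc}(\R^2)$ and $u$ solves \eqref{ivp} in the sense of distributions.
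\end{theorem}

\begin{remark}
{\bf 1)} If $d\ne2e$, the range $s>-1/2$ is optimal. The argument is the usual one based on non-conservation of the mean; compare \cite[Appendix]{HKV}. For \eqref{eq} we have $\int\cN(u)=\frac34\beta\int u^2\bar u_x$. This is nonzero at $t=0$ if $0\le\widehat{u_0}\in C_c^\infty(0,\infty)$ is positive at $1$ and $2$. For small $t_0>0$, $\widehat u(t_0)$ is then continuous and nonzero at the origin. The $H^s$ norm of $Nu(Nx,N^3t)$ is $O(N^{s+1/2})$ at $t=0$. At $t=t_0N^{-3}$ it is $\gtrsim1$ if $s<-1/2$, and $\gtrsim(\log N)^{1/2}$ if $s=-1/2$.

{\bf 2)} We do not claim that the limit in Theorem \ref{T2} is unique. For $d\ne2e$ we assert only that it is a limit of smooth solutions.
\end{remark}

The I-method adds multilinear corrections to a quadratic energy with a fixed multiplier. Near $s=-1/2$ the increment must be small to every polynomial order, although a soliton interacts with itself for all time. We use multipliers that are piecewise affine in $\xi^2$. By \eqref{laws}, self-interactions then cancel away from the corners. The corners are chosen at each time by a maximization problem, which keeps them away from concentrations of $|\widehat u|^2$. The remaining interactions are transversal, and an interaction Morawetz functional placed inside the same maximization controls them. When $\beta\ne0$ the nonlinearity is not a derivative, and high frequencies act too strongly on low ones. We deal with this by truncating a moving frame attached to $u$, instead of $u$ itself.

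Several tools are borrowed. Interaction Morawetz estimates come from \cite{CKSTT2,PV}, and their use with corrected, frequency localized densities from \cite{IT1}. Normal forms go back to \cite{Sh} and the frame to \cite{Ha}. Gauges built one scale at a time appear in \cite{Ta}. Touching by paraboloids is the Alexandrov--Bakelman--Pucci method \cite{CC}.

\medskip\noindent{\bf Notation.}
From now on we work with \eqref{eq}, and the letters $a,\dots,e$ are free. We identify $\mathbb C$ with $\R^2$ and take Fourier transforms componentwise. Let $D=-i\p_x$. The operator $P_{\le1}$ is convolution with an even function $\mathsf K$, where $0\le\widehat{\mathsf K}\le1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We take $\widehat{\mathsf K}$ in a Gevrey class, so that $\mathsf K$ and its derivatives are $O(e^{-|x|^{2/3}})$. The operators $P_{\le N}$ and $P_{>N}=1-P_{\le N}$ are defined by scaling.

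A \emph{polynomial} in $f$ is a finite sum of expressions
\[
\Lambda_n(p;f)(x)=\int e^{ix\zeta}p(\xi)[\widehat f(\xi_1),\dots,\widehat f(\xi_n)]\,\frac{d\xi}{(2\pi)^n},\qquad \zeta=\xi_1+\dots+\xi_n,
\]
with smooth tensor valued symbols $p$, which we symmetrize when convenient. We call $|\xi_i|$ the \emph{inputs} and $|\zeta|$ the \emph{output}. We write $y_i=\xi_i^2$ and $\Omega=\sum\xi_i^3$.

We use a large even integer $n_0$, a small number $\delta$, and
\[
M=\delta^{-1/10},\qquad\lambda=M\delta^2,\qquad\theta=|\log\delta|^{-1},\qquad r_0=\delta^{2n_0}.
\]
Implicit constants are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. We write $X\la Y$ for $X\le C|\log\delta|^CY$. A quantity is \emph{negligible} if it is $\la\delta^{n_0}$ at each time. For functions this refers to the $L^2$ norm unless another is named.

The letter $\nu$ denotes probability measures. They may change from line to line, but they do not depend on $t$ or on the nodes $v_i$ introduced below. A symbol has \emph{size} $X$ if its inverse Fourier transform is $\la X\nu$ in absolute value. Then
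\[
|\Lambda_n(p;f)(x)|\la X\int\prod_i|f(x+h_i)|\,d\nu(h),
\]
and each factor may first be localized in frequency according to the support of $p$. Sizes multiply under products and are preserved by linear substitutions. A \emph{bump at scale $R$} is supported in a cube of side $O(R)$ and has derivatives of order $l$ bounded by $C_lR^{-l}$. It has size $1$, uniformly in its center. Only $O(|\log\delta|)$ dyadic scales will occur, so one $\nu$ serves for all of them.

\section{Almost conservation laws}
A wave packet at frequencies $\pm\xi_0$ carries with it packets at $\pm3\xi_0,\pm5\xi_0,\dots$. We first remove these.

For even $n\ge4$, call $\xi\in\R^n$ \emph{harmonic with base} $\xi_0>0$ if $\zeta=0$, $n-1$ entries equal $\pm\xi_0$, and the remaining entry is $k\xi_0$ with $|k|\ge3$. At such a point $\Omega=(k^3-k)\xi_0^3\ne0$. A symbol of even degree \emph{vanishes near harmonics} if it is zero within distance $c\xi_0$ of every harmonic point with base $\xi_0\in[\theta,1/\theta]$, for some $c=c(n_0)>0$. For odd degree we apply this definition to $(\xi_1,\dots,\xi_n,-\zeta)$.

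If an even polynomial $\rho$ and an odd polynomial $\cR$ of order at least three vanish near harmonics, then
\begin{equation}\label{comp}
\rho'(w)\cR(w)\quad\text{vanishes near harmonics.}
\end{equation}
Indeed, at a harmonic point the frequency leaving $\cR$ is $k'\xi_0$ with $k'$ odd. The point splits into one tuple for $\rho$ and one for $\cR$, each with sum zero. If $|k'|=1$, the tuple containing the exceptional entry is harmonic. If $|k'|\ge3$, the other tuple is.

Let $\mathsf j(f,g)=f\cdot g_{xx}-f_x\cdot g_x+f_{xx}\cdot g$.

\begin{lemma}\label{nf}
There is an odd polynomial $\Psi$ of order at least three with the following properties. Modulo terms of degree $>n_0$, the substitution $w=u-\Psi(u)$ turns \eqref{eq} into an equation $w_t+w_{xxx}=\cR(w)$ with conservation laws $\p_t\rho^l+\p_xj^l=0$, $l=0,1$. The even polynomials $\rho^l,j^l$ have quadratic parts $w\cdot D^{2l}w$ and $\mathsf j(w,D^{2l}w)$. The polynomials $\cR,\rho^l,j^l$ vanish near harmonics.

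The symbols of $\Psi$ are supported where the inputs and the output are comparable and lie in $[\theta/C,C/\theta]$. All symbols have derivatives $\la1$ for $|\xi|\le C/\theta$, and all these polynomials respect the symmetry $w\mapsto e^{ia}w$.
\end{lemma}

\begin{proof}
The symbol $\cR_n$ equals $-i(\Omega-\zeta^3)\Psi_n+p_n$, where $p_n$ depends only on the terms of $\Psi$ of lower degree. Take successively $\Psi_n=\chi p_n/i(\Omega-\zeta^3)$. Here $\chi$ is an even symmetric scalar cutoff, equal to $1$ near harmonics and supported in a slightly larger neighborhood.

For $\rho^l,j^l$, start from \eqref{laws}, subtract $\frac12\p_x^2$ of the first law from the second, and substitute the formal inverse of $u\mapsto w$. Suppose that the terms of degree $<n$ vanish near harmonics. By \eqref{comp}, $\Omega\rho_n^l+\zeta j_n^l$ vanishes near harmonics too. Choose $\chi$ supported where this holds and put $q=\Lambda_n(-\chi j^l_n/i\Omega;w)$. Replace $(\rho^l,j^l)$ by $(\rho^l-\p_xq,\,j^l+\p_tq)$, with $\p_tq$ computed from the equation. This multiplies both symbols of degree $n$ by $1-\chi$, and we continue by induction.
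\end{proof}

We apply this to a forced equation. Let $U\in C^1([0,T];H^\infty)$ satisfy
\begin{equation}\label{forced}
U_t+U_{xxx}=\cN(U)+F+i\phi U,\qquad\|U(t)\|_{L^2}\lesssim\delta,\qquad T\le\delta^{4-n_0},
\end{equation}
where $\phi(\cdot,t)$ is real and bounded, with spectrum in $[-2,2]$. Fix $0<\gamma<1$. For dyadic $A\ge1/\gamma$ put $F_A=F+\cN(U)-\cN(P_{\le A}U)$ and
\begin{equation}\label{H}
\cH(A)=\sup_h\int_0^T\!\!\int|P_{\le\gamma A}U(x+h)|\,|P_{\le\gamma A}F_A(x)|+|P_{\le\gamma A}U(x+h)|^2|\phi_x(x)|\,dx\,dt.
\end{equation}
Let $w=U-\Psi(U)$. Then $\|w-U\|_{L^2}\la\delta^3$, and up to a negligible error
\begin{equation}\label{weq}
w_t+w_{xxx}=\cR^A(w)+(1-\Psi'(U))(F_A+i\phi U).
\end{equation}
Here $\cR^A$ is formed like $\cR$, from $\cN(P_{\le A}\,\cdot)$. Its symbols agree with those of $\cR$ when $\sum|\xi_i|\le A$. If its output is at most $A$, its inputs are at most $C(n_0)A$.

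\subsection*{The modified densities}
Fix $\ell\ge1$ and let $E=\{v\in\R:10^{-5}/\ell\le|v|\le5\ell\}$. Let $\omega$ be the convolution of $y_+$ with a smooth even probability density, rescaled to have support in $[-r_0,r_0]$. We use two kinds of multipliers $m(y)$, both with \emph{nodes} in $E$.

A \emph{corner} with node $v$ is $m_v(y)=\omega(v-y)$. A \emph{hat} at scale $r\ge\delta^{n_0}$ and position $k\in\{0,1,\dots\}$ is
\[
m=r^{-1}\big[(v_3-v_2)m_{v_1}-(v_3-v_1)m_{v_2}+(v_2-v_1)m_{v_3}\big],
\]
with nodes within $r/5$ of $(k-\frac32)r$, $(k+\frac12)r$, $(k+\frac32)r$ respectively. A hat is nonnegative, is supported in $[v_1-r_0,v_3+r_0]$, and is at least $r/10$ on $[(k-1)r,(k+1)r]$.

Let $\sd(y)=\big(\sum_i(r_0^2+(y-v_i)^2)^{-1}\big)^{-1/2}$ be the regularized distance to the nodes. Take $\chi\in C_c^\infty(-\frac1{10},\frac1{10})$ equal to $1$ on $[-\frac1{20},\frac1{20}]$. Define
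\begin{gather*}
\rho^m=P_{\le\theta}\Big(w\cdot m(D^2)w+\sum_{4\le n\le n_0}\Lambda_n(\rho_n^m;w)\Big),\\
\rho^m_n=\big[(m(y_1)-y_1m'(y_1))\rho_n^0+m'(y_1)\rho_n^1\big]\prod_{i\ge2}\chi\Big(\frac{y_i-y_1}{\sd(y_1)}\Big).
\end{gather*}
Define $j^m$ in the same way from $\mathsf j(w,m(D^2)w)$ and $j_n^l$.

Split these symbols dyadically according to $\sd(y_1)\sim R$, where $r_0\lesssim R\lesssim1$. Up to factors $\la1$, each piece is a sum of $O(1)$ bumps at scale $R$, on which all $y_i$ are within $O(R)$ of one node. This uses that the nodes stay away from $0$. A derivative with respect to a node costs $R^{-1}$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|f\|_{L^\infty}^2\lesssim R\|f\|_{L^2}^2\lesssim R\delta^2
\end{equation}
for a piece $f$ of $w$ on which $\xi^2$ is within $O(R)$ of a node.

Choose $A$ with $\gamma A\ge C(n_0)\ell^{1/2}$, where $C(n_0)$ is large. Let $\sigma_n$ be the symmetric symbols of $\p_t\rho^m+\p_xj^m$, computed for the equation $w_t+w_{xxx}=\cR^A(w)$. Note that $\sigma_2=0$.

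\begin{proposition}\label{bal}
There is a function $\mathfrak h\ge\delta^{n_0}$, independent of $m$, with $\int_0^T\mathfrak h\,dt\lesssim\delta^4+\cH(A)$ and
\[
\Big\|\p_t\rho^m+\p_xj^m-\sum_{4\le n\le n_0}\Lambda_n(\sigma_n;w)\Big\|_{L^1_x}\la\mathfrak h(t).
\]
\end{proposition}

\begin{proof}
Take for $\mathfrak h$ the sum of $\delta^{n_0}$ and a $\nu$-average in $h$ of the inner integral in \eqref{H}. Terms of degree $>n_0$ are negligible in $L^1$. The kernel of $m(D^2)$ is $O(\min(1,h^{-2},r_0^{-1}|h|^{-3}))$. Thus the symbols of $\rho^m$ have size $1$. Only frequencies below $\gamma A$ of $U$ and $F_A$ contribute, so the term with $F_A$ in \eqref{weq} is acceptable.

By the rotation symmetry, when we evaluate at $x$ we may replace $\phi$ by $\phi-\phi(x)$ in both
\[
\Psi'(U)(i\phi U)-i\phi\Psi(U)\quad\text{and}\quad(\rho^m)'(w)(i\phi w).
\]
Now $|\phi(x+h)-\phi(x)|\le|h|\int_0^1|\phi_x(x+ah)|\,da$. This yields the second term of \eqref{H}, multiplied by the first moments of the kernels. These moments are $\la1$ for $\Psi$ and for the quadratic part of $\rho^m$. They are $\la R^{-1}$ for a piece of $\rho_n^m$ at scale $R$. In that case we recover $R$ by applying \eqref{bern} to two of the factors on which $\phi$ does not act.
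\end{proof}

\section{Preliminary results}
\subsection{Separated frequencies}

\begin{lemma}\label{pairs}
Given $c_0>0$ there is $c=c(c_0,n_0)>0$ with the following property. Let $4\le n\le n_0$ be even, $y_1\le\dots\le y_n$, $\Delta=y_n-y_1>0$ and $|\zeta|\sqrt{y_n}\le c\Delta$. Then either $y_{n-1}-y_1\ge c\Delta$ and $y_n-y_2\ge c\Delta$, or $\xi$ is within $c_0\xi_0$ of a harmonic point with base $\xi_0$.
\end{lemma}

\begin{proof}
Normalize $y_n=1$. If the first alternative fails, $n-1$ of the $y_i$ lie in an interval of length $c\Delta$. Since $|\zeta|\le c\Delta$, the corresponding $\xi_i$ are $\pm\xi_0+O(c\Delta)$ with $\xi_0\gtrsim1$. The remaining one is $k\xi_0+O(c\Delta)$ with $k$ odd. If $|k|=1$ then $\Delta\lesssim c\Delta$, which is false for small $c$.
\end{proof}

Fix an even probability density $\kappa\sim\langle x\rangle^{-2}$ with spectrum in $[-1,1]$ and $|\kappa'|+|\kappa''|\lesssim\kappa$. One can take the Poisson kernel convolved with a suitable nonnegative band limited Schwartz function. Put $\kappa_L=L^{-1}\kappa(\cdot/L)$, so that $\kappa_L*\kappa_{L'}\lesssim\kappa_L$ for $L'\lesssim L$. When a scale $r$ is given, we write $[f]=\kappa_{M/r}*f$.

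\begin{lemma}\label{gard}
Let $\psi$ be a sum of two bumps at scale $r$. Let $q$ be even and compactly supported, with $|\psi|^2\lesssim q\lesssim1$ and $\|q''\|_{L^1}\lesssim1/r$. Then
\[
[f\cdot q(D)f]=Y+O\big(M^{-1}[|f|^2]\big),\qquad\text{where}\quad[|\psi(D)f|^2]\lesssim Y\lesssim[|f|^2].
\]
\end{lemma}

\begin{proof}
Evaluate at $0$. Put $L=M/r$ and $g=\kappa_L^{1/2}$. Splitting at $|h|=L$ gives
\[
\int h^{-2}(g(x+h)-g(x))^2\,dh\lesssim L^{-1}g(x)^2.
\]
The kernel $\check q$ is $O(r^{-1}h^{-2})$, and
\[
\langle g^2f,q(D)f\rangle-\langle gf,q(D)gf\rangle=\tfrac12\iint\check q(x-x')(g(x)-g(x'))^2f(x)\cdot f(x')\,dx\,dx'.
\]
This is therefore $O(M^{-1}\|gf\|_2^2)$. Since $\|h\check\psi\|_2^2\lesssim1/r$, Cauchy--Schwarz also gives $\|\psi(D)gf-g\psi(D)f\|_2^2\lesssim M^{-1}\|gf\|_2^2$. Take $Y=\langle gf,q(D)gf\rangle+M^{-1}\|gf\|_2^2$.
\end{proof}

Choose $0\le\psi\in C_c^\infty(-1,1)$ with $\sum_k\psi(\cdot-k)=1$, and $\psi^*\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. At a dyadic scale $r$ put $w_k=\psi(D^2/r-k)w$ and $w_k^*=\psi^*(D^2/r-k)w$. A \emph{triple} is $\tau=(r,k,k')$ with $k\ge0$ and $20\le k'-k\le200$. Set
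\[
b_\tau(t,h)=\int[|w_k|^2](x)\,[|w_{k'}|^2](x+h)\,dx.
\]

\begin{lemma}\label{whit}
Let $I<I'$ be intervals at distance $R$, of lengths at most $R$, with $\sup I'\sim1$. Let $f=\psi_1(D^2)w$ and $f'=\psi_2(D^2)w$, where $\psi_1,\psi_2$ are bumps at scale $R$ supported in $I,I'$. With brackets at any scale comparable to $R$,
\[
M^{-1}\int|f(x)|^2|f'(x+h)|^2dx+\int[|f|^2](x)[|f'|^2](x+h)\,dx\lesssim\sum_\tau b_\tau(t,h).
\]
The sum is over $O(1)$ triples with $r\sim R$ and $\operatorname{dist}(k'r,I')\le r$.
\end{lemma}

\begin{proof}
Take $25\le R/r<50$. If the frequency supports of $w_k$ and $w_{k'}$ meet $I$ and $I'$, then $(r,k,k')$ is a triple. Moreover $|f|^2\lesssim\sum_k\kappa_{1/r}*|w_k|^2$ over these $k$, and likewise for $f'$. Finally $\kappa_{1/r}\lesssim M\kappa_{M/r}$.
\end{proof}

Let $\mu_t(I)=\|1_I(D^2)w(t)\|_{L^2}^2$. This measure has mass $O(\delta^2)=o(\lambda)$. Define
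\[
\cM_r(t,v)=\sup_{R\ge r}R^{-1}\mu_t([v-R,v+R]),\qquad\cM=\cM_{r_0}.
\]
Bounding the supremum over radii below $R$ by a dyadic sum gives
\begin{equation}\label{avg}
\int_{|z-v|\le4R}\cM(t,z)\,dz\la R\,\cM_R(t,v),\qquad r_0\le R\lesssim1.
\end{equation}
Our main quantity counts interactions only where $\mu_t$ is not concentrated:
\[
\cB(\ell)=\sup_h\sum_{\tau:\ 1/\ell\le k'r\le\ell}r^2\int_0^T1_{\{\cM_r(t,k'r)\le\ell\lambda\}}\,b_\tau(t,h)\,dt.
\]
The condition on $\cM_r$ always holds when $r\sim1$. At each scale $\sum_{k,k'}b_\tau\lesssim r\delta^4$. Hence $\cB(\ell)\lesssim T$, and the scales $r<\delta^{n_0}$ contribute $O(\delta^4)$.

\subsection{A nonlinear frequency truncation}\label{sstr}
Fix $-1/2<s<0$ and $K\ge1$. Let $u$ be a smooth solution of \eqref{eq} with
\begin{equation}\label{boot}
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le\epsilon\ll1,\qquad T\le\epsilon^{-K}.
\end{equation}
For dyadic $N\ge1$ let $\delta_N=\epsilon N^{-s-1/2}$. Working \emph{in the units of $N$} means rescaling so that the frequency $N$ becomes $1$, and taking $\delta=\delta_N$. Choose $n_0\ge4+K+3/(s+\frac12)$. The rescaled time $N^3T$ is then at most $\delta_N^{4-n_0}$.

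Call a pair $(U,W)$ \emph{compatible} if
\begin{equation}\label{compat}
U_t=W_x+i\varphi U,\qquad\varphi=\beta\int_{-\infty}^x\im(\bar UW).
\end{equation}
Equation \eqref{eq} says that $(u,Q(u))$ is compatible. The function $W$ scales like $U^3$, so $\iint|U||W|\,dx\,dt$ is scale invariant.

A \emph{form} in $U$ is a polynomial in $U$ and in auxiliary functions that are bounded by $1$ and have frequencies $O(\theta)$. Its symbols are independent of $t$, have bounded support, and have derivatives $\la1$. Degree, parity and inputs refer only to the factors $U$, and the degrees lie between $1$ and $n_0$. Identities involving forms are understood up to negligible errors.

\begin{lemma}\label{trunc}
Let $N_*$ be a sufficiently large dyadic number, depending on $u$ and $\epsilon$. Put $(U_N,W_N)=(u,Q(u))$ for $N>N_*$. For $1\le N\le N_*$ there are real-linear operators $\cL_N(t)$ such that the pairs $(U_N,W_N)=(\cL_NU_{2N},\cL_NW_{2N})$ are compatible and the following hold, uniformly in $N_*$, with $C_0=3n_0$.
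\begin{enumerate}
\item[(a)] $\|U_N-P_{\le N}u\|_{H^s}\lesssim\epsilon\delta_N^2$. In the units of $N$, $\|U_N\|_{H^2}\lesssim\delta$ and $P_{>C_0}U_N$ is negligible in $H^2$.
\item[(b)] $|\cL_N\cL_{2N}\cdots\cL_Lf|\lesssim\nu*|f|$, with a constant independent of $N$ and $L$.
\item[(c)] If $2N\le L\lesssim N$, then $\cL_N$ maps odd forms in $U_L$ to odd forms in $U_L$ with output at most $C_0N$. The inputs of the original form remain inputs of the new one.
\item[(d)] $\cD_N:=\cL_NQ(U_{2N})-Q(U_N)$ is an odd form in $U_{2N}$ whose largest input is at least $N/n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N>N_*$, (a) holds because $u$ is smooth. We descend by induction. Use the units of $N$ and write $(U,W)=(U_{2N},W_{2N})$. The matrices
\[
\{X,V\}=\begin{pmatrix}X&V\\-\frac\beta4\bar V&\bar X\end{pmatrix},\qquad X,V\in\mathbb C,
\]
form a real algebra. A direct computation shows that the system
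\[
Z_x=Z\{0,U\},\qquad Z_t=Z\{-\tfrac i2\varphi,W\}
\]
has an invertible solution exactly when $U_t=W_x+i\varphi U$ and $\varphi_x=\beta\im(\bar UW)$. Take such a $Z$ with values in the algebra. The matrix $Z(x)^{-1}Z(x+h)$ is a series of iterated integrals of $U$ over $[x,x+h]$. It differs from the identity by $O(\delta e^{|h|^{1/2}})$. Hence $\tilde Z=\mathsf K*Z$ is well defined and $Z^{-1}\tilde Z=1+O(\delta)$. Put
\begin{gather*}
\tilde Z^{-1}\tilde Z_x=\{X,V\},\qquad\Theta=2\im\int_{-\infty}^xX,\\
\cL_Nf=e^{i\Theta}\Big(\tilde Z^{-1}\,\mathsf K*\Big(Z\Big\{-\frac{i\beta}2\int_{-\infty}^{\,\cdot}\im(\bar Uf),\,f\Big\}\Big)\Big)_{12}.
\end{gather*}
The frame $Z'=\tilde Z\{\exp(-\int_{-\infty}^xX),0\}$ satisfies $Z'_x=Z'\{0,\cL_NU\}$, and the upper right entry of $Z'^{-1}Z'_t$ is $\cL_NW$. Its diagonal entries tend to $0$ at $-\infty$. Equality of the mixed derivatives of $Z'$ now gives \eqref{compat} for the new pair.

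In $\cL_Nf(x)$ the lower limit $-\infty$ of the inner integral may be replaced by $x$, since this changes only diagonal entries. So $X$, $V$ and $e^{-i\Theta}\cL_Nf$ are convergent series of multilinear expressions with rapidly decreasing kernels. The function $V$ is odd in $U$, and the other two are even. Derivatives can be put on $\mathsf K$. Consequently
\begin{equation}\label{step}
\|X\|_{L^1\cap H^2}\lesssim\delta^2,\quad\|V-P_{\le1}U\|_{L^1\cap H^2}\lesssim\delta^3,\quad|\cL_Nf-P_{\le1}f|\lesssim\delta\,\nu*|f|.
\end{equation}

Return for a moment to the original units. Since $s>-1/2$, the $L^1$ and $L^2$ bounds give $\|V-P_{\le N}U\|_{H^s}\lesssim N^{s+1/2}\delta_N^3=\epsilon\delta_N^2$. Indicators of half-lines are multipliers of $H^s$ for $|s|<1/2$. Hence multiplication by $e^{i\Theta}-1$ has norm $O(\|\Theta_x\|_{L^1})=O(\delta_N^2)$ on $H^s$. Thus $\|U_N-P_{\le N}U_{2N}\|_{H^s}\lesssim\epsilon\delta_N^2$, and summation gives the first claim of (a). In particular $\|U_N\|_{H^s}\le2\epsilon$. The corresponding bound for $U_{2N}$ controls the linear term $P_{\le N}U_{2N}$. With \eqref{step}, this gives the $H^2$ bound with a constant that does not grow in the induction.

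For (b), write each $\cL_{L'}$ as $P_{\le L'}$ plus the error in \eqref{step}, and expand. A string of consecutive projections equals the lowest one. So the total constant is at most $C\prod_{L'}(1+C\delta_{L'})\lesssim1$.

To locate the supports of the symbols, use the units of $N$, take Schwartz inputs, normalize $Z(-\infty)=1$, and expand $Z$ in iterated integrals. Every term to which $\mathsf K*$ is applied acquires spectrum in $[-2,2]$. So the terms of total degree $n$ in $X$, $V$ and $e^{-i\Theta}\cL_Nf$ have output at most $2n$. If $\sum|\xi_i|<1$, then $\mathsf K*$ acts as the identity, and the symbols are those of $0$, $U$ and $f$.

Now write $\Theta=P_{\le\theta}\Theta+\p_x^{-1}P_{>\theta}\Theta_x$. Regard the first term as an auxiliary function, and replace $e^{i\Theta}$ by a Taylor polynomial. Truncating all series at degree $n_0$ proves the last claim of (a). That claim for $U_{2N}$ lets us restrict the symbols to a bounded set. Then (c) follows by successive substitution. Finally, $e^{-i\Theta}Q(e^{i\Theta}V)$ involves only $V$, $\Theta_x$ and their derivatives. So the symbols of $e^{-i\Theta}\cD_N$ vanish when $\sum|\xi_i|<1$, which gives (d).
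\end{proof}

Telescoping gives
\begin{equation}\label{tele}
W_N=Q(U_N)+\sum_{N\le L\le N_*}\cL_N\cdots\cL_{L/2}\cD_L,
\end{equation}
where the product is empty for $L=N$.

\section{Estimates for $\sigma_n$}
We return to the setting \eqref{forced}. For $v\in E$ define
\[
G(t,v)=\int\rho^{m_v}dx,\qquad\mathfrak c(t,v)=\mathfrak h(t)+M\sum_\tau r\int b_\tau(t,h)\,d\nu(h).
\]
The sum is over the triples with $r\gtrsim r_0$, $k'r\sim1$ and $|k'r-v|\lesssim r$. The constants in these three conditions are determined by the next proof and depend only on $n_0,\gamma,\ell$.

\begin{proposition}\label{src}
We have $|\p_tG(t,v)|\la\mathfrak c(t,v)$. For a hat $m$ at scale $r$ and position $k$ there is a function $\tilde j$ such that
\[
\big\|\p_t[\rho^m]+\p_x[j^m+\tilde j]\big\|_{L^1_x}\la\sum_{i=1}^3\mathfrak c(t,v_i).
\]
Moreover $\tilde j$ and the nonquadratic parts of $\rho^m$ and $j^m$ are pointwise $\la\|w_k^*\|_{L^\infty}^2\,\nu*|w_k^*|^2$.
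\end{proposition}

\begin{proof}
1) \emph{Where $\sigma_n$ vanishes.} In a nonzero term of $\sigma_n$, one input is $O(\ell^{1/2})$ and all are $O(A)$. In the two situations considered next, all inputs are therefore at most $C(n_0)\ell^{1/2}$, so $\cR^A$ may be replaced by $\cR$.

First, $\sigma_n$ vanishes near harmonics, by Lemma \ref{nf} and \eqref{comp}.

Second, let $\Delta=\max|y_i-y_{i'}|$. We claim that, for $c_1$ small,
\begin{equation}\label{tight}
\sigma_n(\xi)=0\quad\text{if}\quad\sd(y_1)\ge4r_0\ \text{ and }\ \Delta\le c_1\sd(y_1).
\end{equation}
Consider a nonzero term in which $\cR$ merges some of the $\xi_i$ into $\xi_*$. We check that $|\xi_*^2-y_1|\le\sd(y_1)/100$. This is clear if $y_1\le\sd(y_1)/(400n_0^2)$. Otherwise $y_1\gtrsim1$, because the nodes stay away from $0$. Then $\xi_i=\pm\xi_0+O(\Delta/\xi_0)$ with $\xi_0=\sqrt{y_1}$. As $\cR$ vanishes near harmonics, $\xi_*$ is of the same form, and $|\xi_*^2-y_1|\lesssim\Delta$.

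So at all the frequencies that occur, the cutoffs $\chi$ equal $1$ and $m$ agrees with a single affine function. Hence $\sigma_n(\xi)$ is a linear combination of the symbols of the two laws in Lemma \ref{nf}. This proves \eqref{tight}.

2) \emph{Decomposition.} In the variables $(y_1,\dots,y_n)$ take a Whitney partition of unity $\chi_q$ relative to the points $(v,\dots,v)$, where $v$ runs over the nodes. There are $O(1)$ bumps at scale $r_0$ which cover the $Cr_0$-neighborhoods of these points. Their contribution is negligible in $L^1$ by \eqref{bern}. For each dyadic $R$ with $Cr_0\le R\lesssim1$ there are $O(1)$ cubes $q$ of side $c_2R$ at distance about $R$ from the nearest such point. Call its node $v$. By \eqref{tight}, $\Delta\gtrsim R$ on the support of $\sigma_n\chi_q$.

Each $\sigma_n\chi_q$ has size $1$. We claim that $\sigma_4\chi_q$ has size $R$, and we may assume that $R$ is small. Then $\xi_i=\pm\sqrt v+O(R)$, and the projection $P_{\le\theta}$ leaves only the choices with two signs of each kind. For these, $\zeta$, $\Omega$ and $\xi_*^2-v$ are $O(R)$. Subtract from $\sigma_4$ the quartic part of the law for $\rho^0$, which is zero, multiplied by $m(v)$. Every remaining term contains one of the factors
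\[
\zeta,\qquad\Omega,\qquad m(y_i)-m(v),\qquad m(\xi_*^2)-m(v).
\]
Localized at scale $R$, each has size $R$. For the last two, the kernel is $O(\min(R^2,h^{-2}))$ because $\|m'\|_{L^\infty}+\|m''\|_{L^1}\lesssim1$.

Thus in every degree we gain a factor $R$ and keep any four chosen factors $w$. For $n\ge6$ the gain comes from \eqref{bern}.

3) \emph{Conclusion.} Split $\Lambda_n(\sigma_n\chi_q;w)$ with $P_{\le c_2R}+P_{>c_2R}$. Suppose that the symbol of the first part is not zero, and apply Lemma \ref{pairs} at a point where it does not vanish. A nearby harmonic point would have $\xi_0^2\sim\Delta\gtrsim R$ and $\xi_0^2+R\gtrsim|v|$, hence $\xi_0\sim1$. This is excluded by 1). So two disjoint pairs of the $y_i$ are separated by $\gtrsim R$. For small $c_2$ this holds on the whole cube, enlarged by a factor $2$. We keep these four factors. Cauchy--Schwarz and Lemma \ref{whit} bound the $L^1$ norm of the first part by $\la\mathfrak c(t,v)$.

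The second part has integral zero, which proves the claim about $G$. For a hat, it is annihilated by $[\,\cdot\,]$ unless $R\lesssim r/M$. Let $-\tilde j$ be the sum of $\p_x^{-1}P_{>c_2R}\Lambda_n(\sigma_n\chi_q;w)$ over the remaining cubes. The operator $\p_x^{-1}P_{>c_2R}$ costs $R^{-1}$, which cancels the gain $R$. On these cubes, and on the supports of $\rho_n^m$ and $j_n^m$, all $y_i$ lie in $[(k-2)r,(k+2)r]$. So $w$ may be replaced by $w_k^*$, and the pointwise bounds follow.
\end{proof}

\section{Bilinear and multilinear estimates}
\subsection{The bilinear estimate}

\begin{proposition}\label{bil}
There is $A_1=A_1(n_0,\gamma,\ell)$ such that, if \eqref{forced} holds and $\cH=\max_{1/\gamma\le A\le A_1}\cH(A)$, then
\begin{gather}
\cB(\ell)\la M^2\delta^2(\delta^2+\cH),\label{B}\\
\big|\langle P_{\le1}U(t),U(t)\rangle-\langle P_{\le1}U(0),U(0)\rangle\big|\la M^{-1}\delta^2+\cH,\qquad0\le t\le T.\label{ac}
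\end{gather}
\end{proposition}

\begin{proof}
We will find $\ell'=\ell'(n_0,\gamma,\ell)$ such that
\begin{equation}\label{rec}
\cB(\ell)\la M^{-1}\cB(\ell')+M^2\delta^2(\delta^2+\cH(A)).
\end{equation}
Using this $10n_0$ times, followed by the bound $\cB\lesssim T$, gives \eqref{B}. To prove \eqref{rec} we may fix the shift $h$, the scale $r\ge\delta^{n_0}$ and the difference $k'-k$. Below, $k$ ranges over the values with $1/\ell\le k'r\le\ell$. We often omit $t$.

1) \emph{The function $G$.} Write $G=G_0+G_1$, where $G_0(v)=\int\omega(v-y)\,d\mu_t(y)$ is convex. The description of $\rho_n^m$ and \eqref{bern} give
\begin{equation}\label{G}
|G_0|+|G_0'|\lesssim\delta^2,\quad G_0''\lesssim\cM(v),\quad|G_1|+|G_1'|\la\delta^4,\quad|G_1''|\la\delta^2\cM(v).
\end{equation}
For the last bound, a piece at scale $R$ contributes $R^{-2}\cdot R\delta^2\cdot R\cM(v)$. Let $\triangle_Rf(v)=f(v+4R)-2f(v)+f(v-4R)$. For $R\ge r_0$,
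\begin{equation}\label{sec}
\triangle_RG_0(v)\ge R\,\mu_t([v-R,v+R]).
\end{equation}

2) \emph{The interaction functional.} Let
\[
\bv^k=r\big(k-\tfrac32,\,k+\tfrac12,\,k+\tfrac32,\,k'-\tfrac32,\,k'+\tfrac12,\,k'+\tfrac32\big),\qquad S_k=\{|\bv-\bv^k|_\infty\le r/5\}.
\]
These cubes are disjoint, and on them $5\cdot10^{-4}/\ell\le|v_i|\le2\ell$. A point $\bv\in S_k$ defines two hats $m_1,m_2$, at positions $k,k'$. Put
\[
\cI(t,\bv)=\iint_{x'<x}[\rho^{m_1}](x)\,[\rho^{m_2}](x'+h)\,dx'\,dx.
\]
Suppose that at time $t$
\begin{equation}\label{dil}
\cM_r(k'r)\lesssim\lambda.
\end{equation}
We claim that on $S_k$
\begin{gather}
|\cI|+r|\nabla_\bv\cI|\lesssim\lambda^2r^4,\qquad|\nabla_\bv^2\cI|\la\lambda r^2\Big(\lambda+\sum_i\cM(v_i)\Big),\label{I1}\\
c\,r^3b_\tau(t,h)-\p_t\cI\la M^{-1}r^3b_k^*+\lambda r^2\sum_i\mathfrak c(t,v_i).\label{I2}
\end{gather}
Here $\tau=(r,k,k')$, $a_k=\nu*[|w_k^*|^2]$ and $b_k^*=\int a_k(x)a_{k'}(x+h)\,dx$.

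By \eqref{dil}, $\|w_k^*\|_2^2\lesssim\lambda r$ and $\|w_k^*\|_\infty^2\lesssim\lambda r^2$, and likewise for $k'$. In $[\rho^{m_1}]$ and $[j^{m_1}]$ every factor $w$ may be replaced by $w_k^*$, since the output is at most $r/M$. It follows that
\[
\|[\rho^{m_1}]\|_{L^1}+r\|\nabla_\bv[\rho^{m_1}]\|_{L^1}\lesssim\lambda r^2.
\]
As in \eqref{G}, all terms of $\nabla_\bv^2[\rho^{m_1}]$ have $L^1$ norm $\la\lambda+\sum\cM(v_i)$, except for bounded multiples of $[w_k^*\cdot g]$ with $g=\omega''(v_i-D^2)w$. For these we bound the primitive. We have $\|g\|_2^2\lesssim\cM(v_i)/r_0$ and $\|\widehat g\|_{L^1}^2\lesssim\cM(v_i)$. The part of $w_k^*$ with $|\xi^2-v_i|\le4r_0$ contributes $O(\cM(v_i))$. The part $f$ with $R\le|\xi^2-v_i|\le2R$, $R\ge4r_0$, contributes
\[
\Big|\int_{-\infty}^xf\cdot g\Big|\lesssim R^{-1}\|\widehat f\|_{L^1}\|\widehat g\|_{L^1}\lesssim\cM(v_i).
\]
The same holds for $m_2$, and \eqref{I1} follows.

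For \eqref{I2}, let $y_0=(k+k')r/2$ and $\mathcal J_l=[j^{m_l}+\tilde j_l+3y_0\rho^{m_l}]$. By Proposition \ref{src},
\[
\p_t\cI=\int\mathcal J_1(x)[\rho^{m_2}](x+h)-[\rho^{m_1}](x)\mathcal J_2(x+h)\,dx,
\]
up to an error $\la\lambda r^2\sum\mathfrak c(t,v_i)$. We use the identity
\[
\mathsf j(f,g)=-3f\cdot D^2g-3\p_x(f\cdot g_x)+\p_x^2(f\cdot g).
\]
Its last two terms contribute $O(M^{-1}r^2a_k)$ to $\mathcal J_1$. The nonquadratic terms of $\mathcal J_1$ and $[\rho^{m_1}]$ are $\la\lambda r^2a_k$. Apply Lemma \ref{gard} to $m_1(\xi^2)/r$ and $(y_0-\xi^2)m_1(\xi^2)/r^2$. Up to errors $\la M^{-1}a_k$, both $r^{-1}[\rho^{m_1}]$ and $r^{-2}\mathcal J_1$ lie between $c[|w_k|^2]$ and $Ca_k$. The same is true of $r^{-1}[\rho^{m_2}]$ and $-r^{-2}\mathcal J_2$, with $k'$ in place of $k$. This proves \eqref{I2}.

3) \emph{Choice of the nodes.} Take a smooth $0\le\chi_0\le1$ on $\R^6$, equal to $1$ for $|\cdot|_\infty\le\frac1{10}$ and supported in $|\cdot|_\infty<\frac15$. Put $\lambda'=10^4\ell\lambda$ and
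\begin{gather*}
\Pi(t,\bv)=\delta^2r^2\sum_k\chi_0\Big(\frac{\bv-\bv^k}r\Big)\arctan\frac{\cI(t,\bv)}{\lambda^2r^4},\\
\Phi(t,\be)=\max_{\bv\in E^6}\Big(\sum_{i=1}^6\Big(G(t,v_i)-\frac{\lambda'}2(v_i-\eta_i)^2\Big)+\Pi(t,\bv)\Big).
\end{gather*}
Here $\be$ ranges over $\Sigma=\{\be\in(E')^6:|\eta_i-\eta_1|\le300r\}$, where $E'=\{10^{-4}/\ell\le|\eta|\le4\ell\}$. Since $G$ and $\Pi$ are $o(\lambda)$, a maximizer satisfies $\bv=\be+o(1)$. It is therefore interior, and
\begin{equation}\label{foc}
\lambda'(v_i-\eta_i)=G'(v_i)+\p_i\Pi(\bv).
\end{equation}
We claim that its coordinates belong to
\[
\Gamma_t=\{v\in E:\cM(t,v)\le20\lambda'\}.
\]
Radii $R\ge10^{-6}/\ell$ contribute $o(\lambda)$ to $\cM$. For smaller $R\ge r_0$, maximality together with \eqref{sec}, \eqref{G} and \eqref{avg} gives
\begin{equation}\label{touch}
R^{-1}\mu_t([v_i-R,v_i+R])\le16\lambda'+o(1)\cM_R(v_i)+R^{-2}|\triangle_R\Pi|,
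\end{equation}
where the difference is taken in the variable $v_i$. For $R\ge r$ the last term is $O(\delta^2)$. Hence $\cM_r(v_i)\le17\lambda'$. So \eqref{dil} holds for every $S_k$ within distance $4r$ of $\bv$. By \eqref{I1}, at points $\mathbf z$ within that distance,
\begin{equation}\label{Pi}
|\nabla\Pi|\lesssim\delta^2r,\qquad|\nabla^2\Pi|\la M^{-1}\Big(\lambda+\sum_l\cM(z_l)\Big).
\end{equation}
For $R<r$, \eqref{avg} now bounds the last term of \eqref{touch} by $o(1)(\lambda+\sum_l\cM(v_l))$. Taking the supremum over $R$ and $i$ proves the claim.

Let $\mathcal C=\int_0^T\int_{\Gamma_t}\mathfrak c(t,v)\,dv\,dt$. A triple occurs in $\mathfrak c(t,v)$ only for $v$ in an interval of length comparable to its scale. If one such $v$ lies in $\Gamma_t$, the triple is counted in $\cB(\ell')$ at time $t$, provided $\ell'$ is large. Thus
\begin{equation}\label{C}
\mathcal C\lesssim\delta^4+\cH(A)+M\cB(\ell').
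\end{equation}

4) \emph{Distribution of the maximizers.} The function $\Phi$ is Lipschitz. At its points of differentiability the maximizer $\bv=\bv(t,\be)$ is unique, and
\begin{equation}\label{env}
\p_t\Phi=\sum_i\p_tG(t,v_i)+\p_t\Pi(t,\bv).
\end{equation}
Formula \eqref{foc} expresses $\be$ as a smooth function of $\bv$. Its Jacobian is bounded at maximizers, by \eqref{G} and \eqref{Pi}. The area formula gives
\begin{equation}\label{area}
|\{\be\in\Sigma:\bv\in S_k\}|\lesssim r^6,\qquad\int_\Sigma\mathfrak c(t,v_i)\,d\be\lesssim r^5\int_{\Gamma_t}\mathfrak c(t,v)\,dv.
\end{equation}
For the second bound we use the six dimensional formula where $\bv\in\bigcup S_k$. Elsewhere $\eta_i=v_i-G'(v_i)/\lambda'$, and we use the one dimensional formula.

Conversely, suppose that $\cM_r(k'r)\le\ell\lambda$, and put $p=G'(k'r)$. By \eqref{G} and \eqref{avg},
\[
|G'(z)-p|\le2\ell\lambda\,(r+|z-k'r|),\qquad z\in E.
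\]
If $|\eta_i+p/\lambda'-v_i^k|\le r/100$ for all $i$, then $\be\in\Sigma$, and \eqref{foc} and \eqref{Pi} give
\[
|v_i-v_i^k|\le\tfrac r{100}+2\cdot10^{-4}\big(203r+|v_i-v_i^k|\big)+o(r).
\]
So $|\bv-\bv^k|_\infty\le r/10$ for a set of $\be$ of measure $\gtrsim r^6$.

5) \emph{Integration.} Let $H(t,\eta)=\max_{v\in E}\big(G(t,v)-\frac{\lambda'}2(v-\eta)^2\big)$. The arguments of 3) and 4), with $\Pi=0$, give
\begin{equation}\label{HL}
\int_{E'}|H(t,\eta)-H(0,\eta)|\,d\eta\la\mathcal C.
\end{equation}
Since $\Phi=\sum_iH(t,\eta_i)+O(\delta^2)$, the integral of $\p_t\Phi$ over $[0,T]\times\Sigma$ is $\la r^5(\delta^2+\mathcal C)$.

At a maximizer in $S_k$, \eqref{dil} holds. There $\p_t\Pi$ is $\p_t\cI$ times a factor comparable to $\chi_0\,(M\lambda r^2)^{-1}$. Integrate \eqref{env}, using Proposition \ref{src}, \eqref{I2} and 4). After multiplying by $M\lambda r^{-5}$ we obtain
\[
r^2\sum_k\int_0^T1_{\{\cM_r(k'r)\le\ell\lambda\}}b_\tau\,dt\la\frac{r^2}M\sum_k\int_0^T1_{\{\cM_r(k'r)\le C\lambda'\}}b_k^*\,dt+M\lambda(\delta^2+\mathcal C),
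\]
with an absolute constant $C$. By Lemma \ref{whit}, the first term on the right is $\lesssim M^{-1}\cB(\ell')$. Now \eqref{C} gives \eqref{rec}, because $M\lambda=M^2\delta^2$ and $M^3\delta^2\le M^{-1}$.

6) \emph{Proof of \eqref{ac}.} By \eqref{C} and \eqref{B} for $\ell'$, we have $\mathcal C\la M^3\delta^4+\cH$. By \eqref{G}, $|H-G|\lesssim\delta^4/\lambda$. Hence
\[
H(t,\eta)=\langle(\eta-D^2)_+U(t),U(t)\rangle+O(M^{-1}\delta^2),\qquad1\le\eta\le4.
\]
Write $P_{\le1}=p_0(D^2)$, so that $p_0(y)=\int_1^4p_0''(\eta)(\eta-y)_+\,d\eta$. Then \eqref{ac} follows from \eqref{HL}.
\end{proof}

\subsection{The action of high frequencies}
Assume \eqref{boot}. Let $J$ be a large dyadic constant. For each dyadic $N\ge1$ with $JN\le N_*$, use the units of $N$ and put $U=U_{JN}$ and $\cE=W_{JN}-Q(U)$. By \eqref{compat} and Lemma \ref{trunc}, \eqref{forced} holds with
\begin{equation}\label{Fphi}
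\phi=P_{\le1}\tilde\phi,\qquad F=\p_x\cE+iUP_{>1}\tilde\phi,\qquad\tilde\phi=\beta\int_{-\infty}^x\im(\bar U\cE).
\end{equation}
Denote the resulting objects by $w^N$, $\cB_N$ and $\cH_N$. With $M_N=\delta_N^{-1/10}$, set
\[
S=\max_{1\le N\le N_*/J}\frac{\cB_N(\ell_0)}{M_N^3\delta_N^4}<\infty.
\]

\begin{lemma}\label{hl}
There are $\gamma$ and $\ell_0$, depending only on $n_0$, with the following property. Let $N\lesssim L\le JN$, and let $\cT,\cP$ be forms in $U_L$ with outputs at most $2\gamma N$. Suppose that $\cT$ is odd and that the largest input of $\cP$ is at least $N$. Then, in the units of $N$,
\[
\sup_h\iint|\cT(x+h)|^2|\cP(x)|\,dx\,dt\lesssim(1+S)\delta_N^3.
\]
If $\cP$ is odd, the same bound holds with $|\cT|$ in place of $|\cT|^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{trunc}(c), a form in $U_L$ can be rewritten as a form in $U_{L'}$ when $L\le L'\lesssim L$. A form in $U_{JN'}$ can be rewritten as a form in $w^{N'}$. Either operation preserves the output and lowers the largest input by a factor of at most $2n_0$. The second raises it by a factor of at most $C(n_0)$. In this proof, constants that describe frequency ranges depend only on $n_0$.

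Call $g$ \emph{small} if $\|g\|_{L^2_{x,t}}^2\la(1+S)M^4\delta^4$. Let $N'\sim N$. By Lemma \ref{whit}, a product of translates of two pieces of $w^{N'}$, with bounded and separated frequencies in the units of $N'$, is small if $\ell_0$ is large enough.

1) Use the units of $N'$ and write $w=w^{N'}$. Fix $0<b<1$. Consider a form in $U_{JN'}$ with largest input in $[b,8]$ and output at most $c_3b$, where $c_3=c_3(n_0)$ is small. Rewrite it in terms of $w$ and split its symbol into small cubes in the variables $y_i$. At least two inputs are $\gtrsim b$. So the form is $\la\nu*|f|^2$, where $f$ is a smooth localization of $w$ to $cb\le|\xi|\le C$.

If the form is odd, adjoin the frequency $0$ to its inputs and apply Lemma \ref{pairs}. The harmonic alternative is impossible. One of the two pairs can be taken to contain the adjoined $0$. So the form is also bounded by an average of products $|f(\cdot+h)|\,|g|$ with $g$ small. In particular it is itself small.

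2) The form $\cP$ is bounded by finitely many expressions as in 1), with $b=1/(4n_0)$ and $N\le N'\lesssim N$. To see this, split $\cP$ into homogeneous pieces with largest input in $[N'/2,2N']$, $N'\ge N$.

If $JN'>N_*$, rewrite the piece in terms of $u$. It has an input $\gtrsim N_*$, so it is negligible when $N_*$ is large. Otherwise rewrite it in terms of $U_{JN'}$, and split it into a part with largest input at most $8N'$ and a part with largest input at least $4N'$. The first part is covered by 1) if $\gamma$ is small.

The second part satisfies the hypotheses on $\cP$, with $(4N',JN')$ in place of $(N,L)$. Its degree is strictly higher, because the linear terms of the substitution change frequencies only by $o(N')$. Degrees above $n_0$ are negligible, so the procedure ends after at most $n_0$ rounds.

3) It remains to show that $f\,\cT(\cdot+h)$ is small for each function $f$ obtained in 2). Use the corresponding units $N'$ and rewrite $\cT$ in terms of $U_{JN'}$. Take a second, much smaller, constant $b'=b'(n_0)$. The terms of $\cT$ with all inputs at most $2b'$ are $\la\nu*|P_{\le Cb'}w|$. These frequencies are separated from those of $f$, so the product is small. If $\gamma$ is small enough, the terms with largest input in $[b',8]$ are small by 1). The terms with largest input at least $4$ are small by 2). Since $\|f\|_{L^\infty}\le1$, this proves the assertion.

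The lemma follows by Cauchy--Schwarz, since $M^4\delta^4=\delta^{18/5}$.
\end{proof}

Fix these $\gamma$ and $\ell_0$, then $A_1$ from Proposition \ref{bil}. Finally choose $J$ large in terms of $n_0$, $\gamma$ and $A_1$.

\begin{proposition}\label{high}
We have $\cH_N\lesssim(1+S)\delta_N^3$.
\end{proposition}

\begin{proof}
Let $1/\gamma\le A\le A_1$. Lemma \ref{hl} at scale $AN$, with $\cT=P_{\le\gamma A}U$, handles $\cN(U)-\cN(P_{\le A}U)$.

Fix dyadic constants $c\le1/(2n_0^2)$ and $C_1\ge C_0/(\gamma c)$. By \eqref{tele}, $\cE$ is a sum over $L\ge JN$. Write $\cE=\cE_1+\cE_2$, where $\cE_1$ contains the terms with $L<C_1JN$.

By Lemma \ref{trunc}(c) and (d), $\cE_1$ is an odd form in $U_{C_1JN}$ with largest input at least $cJN$. By \eqref{Fphi}, it contributes an odd form to $P_{\le\gamma A}F$ and an even form to $\phi_x$. Both have output at most $2\gamma AN$. As $J$ is large, Lemma \ref{hl} applies to both at scale $cJN$.

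For $L\ge C_1JN$ put $\cP_L=\cL_{L/C_1}\cdots\cL_{L/2}\cD_L$. Both $\cP_L$ and $U_{L/C_1}$ are odd forms in $U_{2L}$ with output at most $\gamma cL$. The largest input of $\cP_L$ is at least $cL$. Lemma \ref{trunc}(b), Lemma \ref{hl} at scale $cL$, and scale invariance give
\begin{equation}\label{far}
\begin{aligned}
\sup_h\iint|U_{JN}(x+h)|\,|\cL_{JN}\cdots\cL_{L/2}\cD_L|
&\lesssim\sup_h\iint|U_{L/C_1}(x+h)|\,|\cP_L|\\
&\lesssim(1+S)\delta_L^3.
\end{aligned}
\end{equation}
This is summable in $L$ because $s>-1/2$. The sum controls the contribution of $\p_x\cE_2$. It also controls $\|\bar U\cE_2\|_{L^1_{x,t}}$, and hence the contributions of $\cE_2$ through $\tilde\phi$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
By the symmetry $(x,t)\mapsto(-x,-t)$ it is enough to consider positive times.

\subsection{Small data}
Assume \eqref{boot}, with $\epsilon\le\epsilon_0(s,K,\alpha,\beta)$. By \eqref{B} and Proposition \ref{high},
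\[
\cB_N(\ell_0)\la(1+S)M_N^2\delta_N^4.
\]
For small $\epsilon_0$ this gives $S\le\frac12(1+S)$. Hence $S\le1$ and $\cH_N\lesssim\delta_N^3$.

Now use \eqref{ac} and Lemma \ref{trunc}(a), and return to the original units. Since $N_*$ is arbitrarily large, for every dyadic $N\ge1$ and $t\in[0,T]$ we get
\begin{equation}\label{inc}
N^{2s}\big|\langle P_{\le N}u(t),u(t)\rangle-\langle P_{\le N}u_0,u_0\rangle\big|\lesssim\epsilon^2\delta_N^{1/20}.
\end{equation}
Since $s<0$, we have $\|f\|_{H^s}^2\sim\sum_{N\ge1}N^{2s}\langle P_{\le N}f,f\rangle$. Summing \eqref{inc} gives
\[
\|u(t)\|_{H^s}^2\le C_s^2\|u_0\|_{H^s}^2+C\epsilon^{2+1/20},\qquad C_s\ge1.
\]
A continuity argument now shows that, for $\epsilon\le\epsilon_0$,
\begin{equation}\label{small}
\|u_0\|_{H^s}\le\frac\epsilon{2C_s}\quad\Longrightarrow\quad\sup_{0\le t\le\epsilon^{-K}}\|u(t)\|_{H^s}\le\epsilon.
\end{equation}

\subsection{Rescaling}
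Let $R=\|u_0\|_{H^s}>0$, $\varsigma=s+\frac12$ and $K>3/\varsigma$. For $L\ge1$ the solution $u_L(x,t)=L^{-1}u(x/L,t/L^3)$ satisfies
\[
\|u_L(0)\|_{H^s}\le L^{-\varsigma}R,\qquad\|u(t)\|_{H^s}\le L^{1/2}\|u_L(L^3t)\|_{H^s}.
\]
Given $t\ge0$, take
\[
L=C\big((1+R)^K(1+t)\big)^{1/(\varsigma K-3)},\qquad\epsilon=2C_sL^{-\varsigma}R.
\]
For large $C$ we have $\epsilon\le\epsilon_0$ and $L^3t\le\epsilon^{-K}$. So \eqref{small} gives $\|u(t)\|_{H^s}\le2C_sL^{|s|}R$. For $K$ large this is \eqref{main}, and Theorem \ref{T1} is proved. \qed

\subsection{Passage to the limit}
By rescaling and a diagonal argument, we may assume that all $u^n$ satisfy \eqref{boot}. All bounds below are uniform in $n$, and we drop this index. Summing \eqref{inc} over large $N$, and using the convergence of the data, gives
\begin{equation}\label{tail}
\sup_{0\le t\le T}\|P_{>N}u(t)\|_{H^s}\to0\qquad\text{as }N\to\infty.
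\end{equation}

We next prove equicontinuity in time. By \eqref{tail} and Lemma \ref{trunc}(a), it suffices to treat $f=P_{\le N}U_N$ in $L^2$, for fixed $N\ge J$. Let $I\subset[0,T]$ be an interval and let $L$ be large. Write $W_N$ as $\cL_N\cdots\cL_{L/2}Q(U_L)$ plus the terms of \eqref{tele} at scales $\ge L$. Then \eqref{compat}, Lemma \ref{trunc} and \eqref{far} give
\[
\|\p_t(f^2)\|_{L^1(\R\times I)}\le C_N\sup_h\int_I\!\int|U_N(x+h)|\,|W_N(x)|\,dx\,dt\le C_{N,L}|I|+C_N\delta_L^3.
\]
A continuous complex function $g$ on $I$ satisfies $(\operatorname{osc}g)^2\le16\operatorname{osc}(g^2)$. Indeed, either $\max|g|^2\le4\operatorname{osc}(g^2)$, or $g^2$ stays in a disc away from $0$ and $g$ is a fixed branch of its square root. Apply this to $f(x,\cdot)$ and integrate in $x$. Choosing first $L$ large and then $|I|$ small proves the equicontinuity.

Thus the $u^n$ are bounded and equicontinuous with values in $H^s$. By \eqref{tail}, their values lie in a compact subset of $H^s_{\rm loc}$. The Arzel\`a--Ascoli theorem gives the first part of Theorem \ref{T2}.

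Finally let $d=2e$, that is, $\beta=0$. Then $U_N=P_{\le N}u$ for $N\le N_*$. Let $z$ solve $z_t+z_{xxx}=0$, with $\|z\|_{L^2}=1$ and spectrum in $[-1,1]$. In the units of $N$, the function $\tilde z=\epsilon N^{|s|}z$ has $L^2$ norm $\delta$. The proof of \eqref{B} applies to the vector $(w^N,\tilde z)$, because adding $\tilde z\cdot m(D^2)\tilde z$ to the density and $\mathsf j(\tilde z,m(D^2)\tilde z)$ to the current creates no source.

Put $u_N=(P_{\le2N}-P_{\le N})u$. Up to a negligible error, it is bounded by averages of the part of $w^N$ at frequencies $\sim N$. For large $N$, Lemma \ref{whit} therefore gives, in the original units,
\[
N\delta_N^2\,\sup_h\iint|u_N(x)|^2|z(x+h)|^2\,dx\,dt\lesssim M_N^4\delta_N^4.
\]
Let $B\subset\R\times[0,T]$ be compact. Integrating in $h$ over a large interval gives $\|u_N\|_{L^2(B)}^2\le C_BN^{-1}M_N^4\delta_N^2$. Also $\|u_N\|_{L^\infty}\lesssim N\delta_N$. Hence $\|u_N\|_{L^3(B)}\le C_B\delta_N^{2/3}$, which is summable in $N$. The subsequence therefore converges in $L^3_{\rm loc}$, and we may pass to the limit in the equation. \qed

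\end{document}
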